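\documentclass[reqno,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\T{\mathbb T}\def\E{\mathbb E}\def\eps{\varepsilon}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cL{\mathcal L}
\def\cN{\mathcal N}\def\cT{\mathcal T}\def\bZ{\mathbf Z}\def\bff{\mathbf f}
\def\bd{\boldsymbol\delta}\def\one{1_{\{t>0\}}}\def\sn{\mathsf n}
\def\tn#1{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Renormalisation of subcritical SPDE--ODE systems and global solutions
of FitzHugh--Nagumo SPDEs in three space dimensions}
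\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a reaction-diffusion equation on the three-dimensional torus, driven
by space-time white noise and coupled to a system of ODEs. We prove that every
polynomial system of this kind which is subcritical by power counting can be
renormalised. This covers quartic nonlinearities and quadratic equations for the
gating variables, as predicted by Berglund and Kuehn. For cubic nonlinearities
with a negative coefficient of $u^3$, including the FitzHugh--Nagumo and Koper
models, we show that the solutions are global in time and have moments of all
orders. The proofs use a discrete renormalisation group flow.
\end{abstract}

\section{Introduction}

In many models of excitable media, a diffusing quantity $u$ interacts with
gating variables $v=(v_1,\dots,v_n)$ which do not diffuse. When $u$ is forced by
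space-time white noise $\xi$, one is led to systems
\begin{equation}\label{eq:sys}
 \partial_t u=\Delta u+F(u,v)+\xi\;,\qquad \partial_t v=G(u,v)\;.
\end{equation}
We study them on the torus $\T^3$, where $u$ is a distribution and the
nonlinear terms have to be renormalised.

Berglund and Kuehn~\cite{BK} extended Hairer's theory of regularity
structures~\cite{Hai} to obtain local solutions when $F$ is cubic and $G$ is
linear. Their corrigendum~\cite{BKc} repairs a gap in the argument and removes
the assumption that $F$ has no term $u^2v$. To our knowledge it is the best
available result on~\eqref{eq:sys}, and it leaves two questions open. First,
finite-time blow-up is not excluded, even for the standard FitzHugh--Nagumo
equation. Second, it is predicted in~\cite[Rem.~2.4]{BK} that quartic $F$ and
quadratic $G$ can be renormalised too, since such systems are still locally
subcritical. The general results on subcritical
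equations~\cite{BHZ,CH,BCCH,Du} do not apply, because the Green function of the
ODE is singular along the whole time axis. The a priori bounds for the $\Phi^4$
equation in~\cite{MoW,MW,DGR} do not include a coupled ODE either.

The present work answers both questions. We renormalise all polynomial systems
that are subcritical by power counting, starting from deterministic initial
data. We then prove global existence for every cubic $F$ with a negative
coefficient of $u^3$, whatever its other coefficients.

We use the renormalisation group approach of Kupiainen~\cite{Ku} and
Duch~\cite{Du,DuLN}; see~\cite{FG,Fe} for recent discrete versions. The effective
force, the equation for the remainder, the smoothing operators and the choice of
counterterms by a condition at a fixed scale all come from these works. Cutting a
memory kernel into time-shifted pieces is an idea of~\cite{BKc}. Combining
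small-scale estimates with a maximum principle at larger scales goes back to
Moinat and Weber~\cite{MW}; see also~\cite{DGR,CG}.

The main difficulty is that the effective force remembers the whole past at every
scale, whereas the counterterms should be local. We deal with it by recording the
position of every vertex in the perturbative expansion. If two parts of a term,
linked by the ODE, lie at well separated times, then they are independent and the
leading part of the expectation cancels. The other configurations are rare, which
gains two powers of the scale. Fluctuations are controlled by a finite range of
dependence, so that no cumulant expansion is required.

Section~\ref{sec:res} states the results and Section~\ref{sec:eff} constructs the
effective forces. Section~\ref{sec:det} contains the pathwise analysis and
Section~\ref{sec:ren} the stochastic estimates. The theorems are proved in
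Section~\ref{sec:proof}.

\medskip\noindent
\textbf{Notations:} For $z=(t,x)$ we set $\|z\|=|t|^{1/2}+|x|$, and balls refer to
this distance. The degree $|k|_{\mathfrak s}$ of a multiindex counts time
derivatives twice. We put $\mu_j=2^{-j}$ and write $\|\cdot\|_{q,t}$ for the norm
of $L^q([0,t],L^\infty(\T^3))$. Solutions are extended by zero to $t<0$. We work up
to an arbitrary fixed time $T$. Constants $C$, and those implicit in $\lesssim$,
are deterministic. They may depend on $T$, the system, the mollifier and the
initial condition, but not on $\eps$ or on the scales.

\section{Results}\label{sec:res}

Write $\Phi=(\Phi^0,\dots,\Phi^n)=(u,v)$. We give $u$ the weight $w_0=1$ and each
$v_a$ an integer weight $w_a\ge1$, and denote by $\deg$ the weighted degree of a
polynomial.

\begin{definition}
Let $D\in\{3,4\}$. The system~\eqref{eq:sys} is of \emph{class $D$} if $F$ and $G$
are polynomials and the weights can be chosen so that
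\[
 \deg F\le D\;,\qquad \deg G_a\le w_a\le D\quad(a=1,\dots,n)\;.
\]
\end{definition}

Class $4$ expresses local subcriticality when the ODE is credited with no
smoothing. Indeed, $u$ has regularity just below $-\frac12$, the variable $v_a$
inherits the regularity $-\frac12w_a$ of $G_a$, and $F$ has to be more regular
than the noise, whose regularity is $-\frac52$.

Let $\xi^\eps=\varrho_\eps*\xi$ with
$\varrho_\eps(t,x)=\eps^{-5}\varrho(t/\eps^2,x/\eps)$, where $\varrho$ is smooth,
compactly supported, even in $x$ and of integral $1$. The initial condition
$\Phi_0=(u_0,v_0)$ is deterministic and satisfies
\begin{equation}\label{eq:data}
 u_0\in\cC^\eta\;,\quad\eta>-\tfrac2D\;,\qquad\quad
 v_0\in\cC^\gamma\;,\quad\gamma>2-\tfrac2D\;.
\end{equation}
We may assume $\eta<0$ and $\gamma<2$. Since $D|\eta|<2$, the usual contraction
argument in the norm $\sup_t(t^{-\eta/2}\|u(t)\|_\infty+\|v(t)\|_\infty)$ shows
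that each regularised system below has a maximal mild solution $\Phi^\eps$. Its
lifetime is denoted by $T^\eps$. If $T^\eps<\infty$, then $\Phi^\eps$ is unbounded
near $T^\eps$.

For a large integer $p$, let
\[
 P_j=(1+\mu_j^2\partial_t)^p(1-\mu_j^2\Delta)^p\;,\qquad S_j=P_j^{-1}\;,\qquad
 \tn\Phi_t=\max_a\,\sup_{j\ge0}\,\mu_j^{\sigma_a}\|S_j\Phi^a\|_{\infty,t}\;.
\]
This is a space-time H\"older norm of negative order, which only involves times up
to $t$. The exponents $\sigma_a$ are fixed in~\eqref{eq:par}, and can be taken
arbitrarily close to $2w_a/D$. Norms involving $\Phi^\eps$ are declared infinite
for $t\ge T^\eps$.

\begin{definition}
We say that $\Phi^\eps$ \emph{converges to a maximal solution} if there are a
random time $T_*\in(0,\infty]$ and a random distribution $\Phi$ on $\{t<T_*\}$ such
that
\[
 \lim_{\eps\to0}\mathbb P\bigl\{t<T_*,\ \tn{\Phi^\eps-\Phi}_t>c\bigr\}=0
 \qquad\text{for all }t,c>0\;,
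\]
and $\tn\Phi_t\to\infty$ as $t\uparrow T_*$, almost surely on $\{T_*<\infty\}$.
\end{definition}

In the following theorems the counterterms do not depend on $\Phi_0$, and the pair
$(\Phi,T_*)$ does not depend on $\varrho$.

\subsection{Quartic nonlinearities}

\begin{theorem}[Quartic $F$ and affine $G$]\label{thm:quartic}
Let $F$ be any polynomial of degree at most $4$ in $(u,v)$, let $G$ be affine, and
assume~\eqref{eq:data} with $D=4$. There exist polynomials $\widehat F_\eps$, with
$\widehat F_\eps-F$ of degree at most $3$, and real numbers $b_\eps$ such that the
solution of
\[
 \partial_tu=\Delta u+\widehat F_\eps(u,v)+\xi^\eps\;,\qquad \partial_tv=G(u,v)
\]
with initial condition $(u_0+b_\eps,v_0)$ converges to a maximal solution. If $F$
has no term $u^4$, then $b_\eps=0$.
\end{theorem}

\subsection{Nonlinear equations for the gating variables}

\begin{theorem}[Subcritical systems]\label{thm:gen}
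Let~\eqref{eq:sys} be of class $D$ and assume~\eqref{eq:data}. There exist
polynomials $\widehat F_\eps$, $\widehat G_{\eps,a}$ with
\[
 \deg(\widehat F_\eps-F)\le D-1\;,\qquad\deg(\widehat G_{\eps,a}-G_a)\le w_a-1\;,
\]
and deterministic continuous functions $h^a_\eps$ of time, such that the solution
of
\begin{equation}\label{eq:ren}
 \partial_tu=\Delta u+\widehat F_\eps(u,v)+h^0_\eps(t)+\xi^\eps\;,\qquad
 \partial_tv_a=\widehat G_{\eps,a}(u,v)+h^a_\eps(t)
\end{equation}
with initial condition $\Phi_0$ converges to a maximal solution. If $D=3$, then
$h_\eps=0$. The equations for variables $v_a$ of weight $1$ are not modified.
\end{theorem}

For $n=1$ and $w_1=2$, this allows any $G$ which is a quadratic polynomial in $u$
plus a multiple of $v$, and any $F$ spanned by the monomials $u^kv^l$ with
$k+2l\le4$. These are the locally subcritical models of the second family
in~\cite[Rem.~2.4]{BK}. The first family is that of Theorem~\ref{thm:quartic}.

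\begin{remark}
For deterministic data, constant counterterms are in general not enough. Take
$F=0$, $G=u^4$ and $\Phi_0=0$, leave the equation for $u$ unchanged, and add to $G$
an arbitrary $\eps$-dependent cubic polynomial in $u$. Then $u^\eps$ is Gaussian
with variance $c_\eps-m_\eps(t)$, where $|m_\eps(t)|\lesssim t^{-1/2}$ and
$\lim_\eps m_\eps(t)\asymp t^{-1/2}$ for small $t$. If $v^\eps$ converged in
probability, so would its Wiener chaos components. The second one forces the
coefficient of $u^2$ to be $-6c_\eps+O(1)$. But then
$\E v^\eps(t)=3\int_0^tm_\eps^2+c'_\eps t+O(1)$, which cannot converge because
$t^{-1}$ is not integrable at $0$. Such initial layers are usually avoided by
starting close to equilibrium~\cite{BCCH,Du,Fe}; see~\cite{GH} for a related effect
at spatial boundaries.~$\lozenge$
\end{remark}

\subsection{Global solutions}

Let $\cH$ be the heat kernel, and set
$\varphi^\eps=u^\eps-\cH*(\one\xi^\eps)-e^{t\Delta}u_0$.

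\begin{theorem}[Global existence]\label{thm:glob}
In Theorem~\ref{thm:gen}, let $D=3$ and assume that the coefficient $\gamma_1$ of
$u^3$ in $F$ is negative. Then $T_*=\infty$, and $T^\eps=\infty$ for each small
$\eps$, almost surely. For all $T,k<\infty$,
\[
 \limsup_{\eps\to0}\E\bigl[\tn{\Phi^\eps}_T^k+\|\varphi^\eps\|_{\infty,T}^k\bigr]
 <\infty\;,
\]
and $\Phi^\eps$ and $\varphi^\eps$ converge in $L^k(\Omega)$ for these norms.
\end{theorem}

When $F$ is cubic and $G$ is affine, the renormalised system is the one
of~\cite{BKc}. Namely,
\begin{equation}\label{eq:cubic}
 \widehat F_\eps=F-\tfrac12\bigl[C_1(\eps)+3\gamma_1C_2(\eps)\bigr]\partial_u^2F\;,
 \quad C_1(\eps)=\mathcal Q_\eps(0)\;,\quad
 C_2(\eps)=2\int\bar\cH\,\mathcal Q_\eps^2\;,
\end{equation}
where $\bar\cH$ is a truncated heat kernel and $\mathcal Q_\eps$ is the covariance
of $\bar\cH*\xi^\eps$. So the renormalised FitzHugh--Nagumo and Koper equations do
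not blow up. On every bounded time interval, $u$ differs from the solution of the
stochastic heat equation by a bounded function.

\begin{remark}
Two of our hypotheses are more restrictive than in~\cite{BK,BKc}. The mollifier is
even in $x$, and for $D=3$ we ask for $\gamma>\frac43$ instead of $\gamma>1$. For
$D=4$ we prove convergence in a space-time norm, and not at fixed times. Finally,
we do not claim that class $4$ is necessary, since averaging in time can make $v$
smoother than power counting indicates.~$\lozenge$
\end{remark}

\section{Effective forces}\label{sec:eff}

\subsection{Decomposition of the kernel}

Let the matrix $A$ collect the terms $A_{ab}v_b$ of $G_a$ for which $w_b=w_a$. Put
\[
 \cN=(F,G-Av)\;,\qquad\cL=\diag(\partial_t-\Delta,\partial_t-A)\;,\qquad
 K=\diag\bigl(\cH,\,e^{tA}\one\delta(x)\bigr)\;,
\]
so that $K$ is the Green function of $\cL$. Let $\beta_0=2$, and $\beta_a=0$ for
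$a\ge1$.

Fix a kernel $\cH_*$ of integral zero, even in $x$, supported in
$\{t\ge0,\|z\|\le1\}$, smooth away from $0$ and equal to $\cH$ near $0$. Fix a smooth
even function $\omega$ of integral $1$ supported in the unit ball of $\R^3$, and a
smooth $\zeta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
 K_{<j}=\diag\Bigl(\cH-\mu_j^{-3}\cH_*(t/\mu_j^2,x/\mu_j),\;
 e^{tA}\zeta(t/\mu_j^2)\,\mu_j^{-3}\omega(x/\mu_j)\Bigr)\;,
\]
as well as $K_{\ge j}=K-K_{<j}$ and $K_j=K_{<j+1}-K_{<j}$. On bounded time
intervals, these kernels have the following properties.
\begin{itemize}
\item[(K1)] $K_j$ and $K_{\ge j}$ are even in $x$ and supported in
$\{t\ge0,|x|\le\mu_j\}$. Their heat components vanish for $t>\mu_j^2$ and have
integral zero. The spatial integrals of their ODE components vanish for
$t\ge\mu_j^2$.
\item[(K2)] We have $|\partial^kK_j|\lesssim\mu_j^{-3-|k|_{\mathfrak s}}$ and
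$\|\partial^kK_{<j}(t)\|_{L^1}\lesssim\mu_j^{-|k|_{\mathfrak s}}$. The total
variation of $K_{\ge j}(t,\cdot)$ is bounded.
\item[(K3)] $\chi_j=\cL K_{<j}$ is supported in $\{0\le t\le\mu_j^2,|x|\le\mu_j\}$
and $|\partial^k\chi_j|\lesssim\mu_j^{-5-|k|_{\mathfrak s}}$. Its heat component has
integral $1$.
\end{itemize}

\subsection{Trees}

A \emph{vertex} of type $a$ is a monomial of $\cN^a$. It has one labelled
\emph{slot} of type $b$ for each factor $\Phi^b$. There is one further vertex, the
\emph{noise}, which has type $0$ and no slots. A \emph{tree} $\tau$ consists of a
root vertex $\circ$, some of whose slots are joined by edges to the roots of other
trees. The type of $\tau$ is that of its root. A slot of type $b$ may be joined to a
root of type $a$ if $a=b=0$ (a \emph{heat edge}), or if $a,b\ge1$ and $w_a=w_b$ (a
\emph{delay edge}).

The free slots are called \emph{legs}, and $\wt(\tau)$ is their total weight. We
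write $V(\tau)$ for the set of vertices and $d(\tau)$ for the number of delay
edges. Removing the delay edges splits $\tau$ into $d(\tau)+1$ \emph{clusters}. The
homogeneity of $\tau$ is
\[
 |\tau|=2\,\#\{\text{heat edges}\}-\tfrac52\,\#\{\text{noise vertices}\}\;.
\]
For a monomial $\nu$ of type $a$ let $\df(\nu)=w_a+2\beta_a-\deg\nu$. This is
nonnegative, and at least $5-D$ if $a=0$. By induction on the number of edges, a
tree of type $a$ satisfies
\begin{equation}\label{eq:hom}
 2|\tau|=\wt(\tau)-w_a-2\beta_a+\sum_{\text{monomials }\nu\in V(\tau)}\df(\nu)\;.
\end{equation}
Hence $2|\tau|\ge\wt(\tau)-D$ for every tree other than the noise. We call $\tau$
\emph{exceptional} if $|\tau|=-2$. Exceptional trees have no legs, and there are
none if $D=3$. All other trees, apart from the noise, satisfy $|\tau|\ge-\frac32$.

Fix a small $\kappa>0$, let $\theta=50\kappa$, and set
\begin{equation}\label{eq:par}
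 s_0=s=\begin{cases}\frac12+2\kappa&\text{if }D=4,\\
 \frac23-\theta&\text{if }D=3,\end{cases}\qquad
 s_a=w_as+2w_a^2\kappa\ \ (a\ge1)\;,\qquad\sigma_a=s_a-\frac\kappa2\;.
\end{equation}
By~\eqref{eq:data} we can assume $\eta>\theta-s$ and $\gamma>2+\theta-s$. The
\emph{gain} of a tree of type $a$ is
\[
 g(\tau)=s_a+\beta_a+|\tau|-\kappa\,\#V(\tau)-\sum_{\text{legs}}s_b\;,
\]
where $b$ is the type of the leg. It is the sum of the gains of the vertices,
viewed as trees. Every vertex has gain at least $\kappa$. For a monomial of type
$a\ge1$, this uses that it only contains variables $v_b$ with $w_b<w_a$. More
precisely, a monomial of type $a$ has gain at least $g_a$, where
\[
 g_0=s+2-Ds-33\kappa\;,\qquad g_a=\kappa\quad(a\ge1)\;.
\]
We note for later use that
\begin{equation}\label{eq:alpha}
 \alpha_a:=2+\theta-s_a-\beta_a+g_a\ge9\kappa\qquad(a=0,\dots,n)\;.
\end{equation}
Let $\cT$ be the finite set of trees with $g(\tau)\le4$. It contains all connected
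subtrees of its elements. Fix $j_0$ such that $\mu_{j_0}\#V(\tau)\le\frac1{100}$ on
$\cT$. Let $J$ be the largest integer such that $\varrho_\eps$ is supported in
$\{\|z\|\le\mu_J\}$. Then $\mu_J\asymp\eps$, and we assume $J\ge j_0$.

\subsection{The renormalisation group flow}\label{ssec:flow}

A \emph{kernel} for $\tau$ is a random measure $W$ in the positions
$(z_\nu)_{\nu\in V(\tau)}$ of all vertices. Given one field $\phi_l$ for each leg,
multiply $W$ by the relevant component of each $\phi_l$, evaluated at the vertex
carrying the leg, and integrate out all positions except $z_\circ$. The result is
denoted by $W[\phi_1,\dots,\phi_m]$, or by $W[\phi]$ if all fields are equal. We view
it as a vector whose only nonzero component is indexed by the type of $\tau$. For an
edge $e$ from a slot of type $b$ at $\nu$ to a vertex $\nu'$ of type $a$, we write
$K_j(e)=K_j^{ba}(z_\nu-z_{\nu'})$, and similarly for $K_{\ge j}$. Finally, let
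$\bd^\tau(f)=\int_{t>0}f(z,\dots,z)\,dz$.

The bare kernel $F^\tau_\infty$ is $\one\xi^\eps$ for the noise, and $\bd^\tau$ times
the coefficient for a monomial. For these trees we put $F_j^\tau=F_\infty^\tau$ for
all $j$. For $\tau\in\cT$ with at least one edge we proceed by induction on the size
of $\tau$. Let $F_\infty^\tau=c_\tau\bd^\tau$, with $c_\tau$ to be chosen. For $j>J$
put
\begin{equation}\label{eq:prod}
 F_j^\tau=\sum_{\mathcal E}\ \prod_{e\in\mathcal E}K_{\ge j}(e)
 \prod_{\sigma}F^\sigma_\infty\;,
\end{equation}
where $\mathcal E$ runs over all sets of edges and $\sigma$ over the connected
components of $\tau\setminus\mathcal E$. Splitting $K_{\ge j}=K_j+K_{\ge j+1}$ shows
that $F^\tau_j=B^\tau_j$ for $j>J$, where
\begin{equation}\label{eq:rec}
 B_j^\tau=\sum_{\sigma\ni\circ}F^\sigma_{j+1}
 \prod_{e\in\partial\sigma}K_j(e)F_j^{\tau_e}\;.
\end{equation}
Here $\sigma$ runs over the subtrees containing the root, $\partial\sigma$ is the set
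of edges leaving $\sigma$, and $\tau_e$ is the branch above $e$.

For $j_0\le j\le J$ we continue this recursion with one modification. The increments
\[
 I_J^\tau=B_J^\tau-F^\tau_\infty\;,\qquad I_j^\tau=B^\tau_j-F^\tau_{j+1}\quad(j<J)
\]
involve only smaller trees. If $d(\tau)=0$, the integral of $\E I_j^\tau$ over all
positions except $z_\circ$ is constant for $t_\circ\ge C\mu_j^2$, as we check below.
We call this constant $\lambda_j^\tau$, and put $\lambda^\tau_j=0$ if $d(\tau)\ge1$.
Then we define
\begin{equation}\label{eq:def}
 c_\tau=-1_{\{|\tau|\le0\}}\sum_{j=j_0}^J\lambda_j^\tau\;,\qquad
 e_j^\tau=1_{\{|\tau|=-2\}}\bigl(\E I^\tau_j-\lambda_j^\tau\bd^\tau\bigr)\;,\qquad
 F_j^\tau=B_j^\tau-e_j^\tau\;.
\end{equation}
If $\tau$ has no exceptional subtree, then~\eqref{eq:prod} remains valid for all
$j\ge j_0$.

By induction and Wick's theorem, $F_j^\tau$, $I_j^\tau$ and their expectations are
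finite linear combinations, with constant coefficients, of \emph{diagrams}. A diagram
is a product of the following factors:
\begin{itemize}
\item $1_{\{t_\nu>0\}}$ for every vertex;
\item for every edge, a kernel $K_i(e)$ or $K_{\ge i}(e)$ with $i\ge j$, or, for heat
edges only, a Dirac mass identifying its two ends;
\item $\xi^\eps(z_\nu)$ for some noise vertices, and
$\E\xi^\eps(z_\nu)\xi^\eps(z_{\nu'})$ for some pairs of noise vertices.
\end{itemize}
On the support of a diagram we have $0\le t_\nu\le t_\circ$ and
$|x_\nu-x_\circ|\lesssim\mu_j$, and times within one cluster differ by at most
$C\mu_j^2$. Expectations are invariant under spatial translations and under
$x\mapsto-x$. Apart from the indicator functions they are also invariant under time
translations, which justifies the definition of $\lambda^\tau_j$.

The \emph{effective force} is $F_j[\phi]=\sum_{\tau\in\cT}F_j^\tau[\phi]$. The
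polynomials $\widehat F_\eps$ and $\widehat G_\eps$ are defined by
\[
 F_\infty[\Phi]=\one\bigl(\widehat F_\eps(u,v)+\xi^\eps,\
 \widehat G_\eps(u,v)-Av\bigr)\;.
\]
Since exceptional trees have no legs, $\bar e_j^\tau=e^\tau_j[\,]$ is a deterministic
function of time. Let $\bar e_j=\sum_\tau\bar e_j^\tau$, with $\bar e_j=0$ for $j>J$.
Expanding by multilinearity and using~\eqref{eq:rec}, we find
\begin{equation}\label{eq:flow}
 F_{j+1}\bigl[\phi+K_j*F_j[\phi]\bigr]=F_j[\phi]+\bar e_j+H_j[\phi]\;,
\end{equation}
where $H_j$ collects the finitely many terms of the left-hand side whose total gain
exceeds $4$.

\section{The equation at small scales}\label{sec:det}

\subsection{The set-up}

In this section $h=h_\eps$ is any deterministic $\R^{n+1}$-valued measure on
$[0,\infty)$, given by a continuous function plus a multiple of the Dirac mass
$\delta_0$. Such an atom amounts to a constant shift of the initial condition. The
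solution $\Phi=\Phi^\eps$ of~\eqref{eq:ren} satisfies
\[
 \Phi=K*\bff\;,\qquad\bff=F_\infty[\Phi]+h+\delta_0\otimes\Phi_0\;.
\]
For $j\ge j_0$ we define coarse-grained fields $\Phi_j$ and remainders $R_j$ by
\begin{equation}\label{eq:R}
 \Phi_j=K_{<j}*\bff=\chi_j*\Phi\;,\qquad\bff=F_j[\Phi_j]+\cD_j+R_j\;,
\end{equation}
where $\cD_j=\delta_0\otimes\Phi_0+E_j$ and $E_j=h+\sum_{i\ge j}\bar e_i$. Each $R_j$
belongs to $L^1([0,t],L^\infty)$ for $t<T^\eps$. With $\psi_j=K_j*(\cD_j+R_j)$,
relation~\eqref{eq:flow} gives
\begin{align}
 \Phi_{j+1}-\Phi_j&=K_j*F_j[\Phi_j]+\psi_j\;,\label{eq:up}\\
 R_j-R_{j+1}&=H_j[\Phi_j]+F_{j+1}[\Phi_{j+1}]-F_{j+1}[\Phi_{j+1}-\psi_j]\;.
 \label{eq:down}
\end{align}

For $i\ge j$, both $S_j$ and $P_iS_j$ are convolutions with probability measures
supported in $\{t\ge0\}$. This follows from the identity
$(1+cX)/(1+X)=c+(1-c)/(1+X)$ with $c\in[0,1]$. Hence
\begin{equation}\label{eq:mono}
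 \|S_jf\|_{q,t}\le\|S_if\|_{q,t}\le\|f\|_{q,t}\;,\qquad
 \|\phi\|_{q,t}\le\|P_i\phi\|_{q,t}\le\|P_j\phi\|_{q,t}\;.
\end{equation}
For $q\in\{1,\infty\}$ and $t\le T$, we measure fields and forces by
\[
 |\phi|_{j,q}=\max_a\mu_j^{s_a}\|P_j\phi^a\|_{q,t}\;,\qquad
 |f|^*_{j,q}=\max_a\mu_j^{s_a+\beta_a}\|S_jf^a\|_{q,t}\;.
\]
The kernel $K$ only couples components with the same $s_a$ and $\beta_a$. Writing
$P_jK_j*f=(P_j^2K_j)*S_jf$, we get from (K1) and (K2)
\begin{equation}\label{eq:K}
 |K_j*f|_{j,q}\lesssim|f|^*_{j,q}\;,\qquad
 |K_j*f|_{j,\infty}\lesssim\mu_j^{-2}|f|^*_{j,1}\;.
\end{equation}

The role of the model is played by
$\bZ=\bZ^\eps=(F^\tau_j,E_j)_{\tau\in\cT,\,j\ge j_0}$. Its norm $\|\bZ\|$ is the
smallest $\Lambda$ such that $\|S_jE_j\|_{1,T}\le\Lambda\mu_j^{-\kappa}$ and
\begin{equation}\label{eq:ML}
 \bigl|F_j^\tau[\phi_1,\dots,\phi_m]\bigr|^*_{j,q}\le\Lambda\,\mu_j^{g(\tau)}\,
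 |\phi_l|_{j,q}\prod_{l'\ne l}|\phi_{l'}|_{j,\infty}
\end{equation}
for all $j,\tau,q,l$ and $t\le T$. If there are no legs, we take $q=\infty$.

For $\Lambda\ge1+\|\bZ\|$ we have
\begin{equation}\label{eq:D}
 |K_j*\cD_j|_{j,q}\lesssim\Lambda\mu_j^{\theta+2/q}\;,\qquad
 \|S_j\cD_j^a\|_{1,T}\lesssim\Lambda\mu_j^{\theta-s_a}\;.
\end{equation}
Indeed, the contribution of $u_0$ to $P_jK_j*\cD_j$ is $O(\mu_j^\eta)$ and vanishes
for $t>\mu_j^2$. That of $v_0$ is $O(1)$ for $t\le\mu_j^2$ and $O(\mu_j^\gamma)$
afterwards, because the kernel is then even with spatial integral zero. Finally,
$E_j$ is constant in space, so it only sees the spatial integral of $K_j$, which is
supported in $[0,\mu_j^2]$. The second bound follows in the same way.

\subsection{A priori bounds and stability}

Let $\sn_N(t)=|\Phi_N|_{N,\infty}$. This function is continuous and nondecreasing,
and $\sn_N(0)=0$. Since $P_N\Phi_N=(P_N^2\chi_N)*S_N\Phi$, property (K3) yields
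\begin{equation}\label{eq:nN}
 \sn_N(t)\lesssim\max_a\mu_N^{s_a}\|S_N\Phi^a\|_{\infty,t}
 \le\mu_N^{\kappa/2}\tn\Phi_t\;.
\end{equation}
Put $T_N=\sup\{t<T\wedge T^\eps\colon\sn_N(t)\le1\}$.

\begin{prop}[Control of the small scales]\label{prop:det}
Let $\Lambda\ge1+\|\bZ\|$ and $N\ge N_0(\Lambda)=C(1+\log\Lambda)$, with $C$ large
enough.
\begin{enumerate}
\item[(i)] We have $T_N<T^\eps$, and $\sn_N$ is Lipschitz on $[0,T_N]$ with a
constant $C(N,\Lambda)$.
\item[(ii)] For $t\le T_N$ and $j\ge N$,
$\|S_j\Phi^a\|_{\infty,t}\le\|\Phi_N^a\|_{\infty,t}+C\Lambda^C\mu_j^{\kappa-s_a}$.
\item[(iii)] Let bars refer to another choice of $\eps$ and $\varrho$, with
$1+\|\bar\bZ\|\le\Lambda$. For $t\le T_N\wedge\bar T_N$,
\[
 |\Phi_N-\bar\Phi_N|_{N,\infty}+\tn{\Phi-\bar\Phi}_t\le
 C(N,\Lambda)\|\bZ-\bar\bZ\|\;.
\]
\item[(iv)] If $D=3$, then $\|\varphi^\eps\|_{\infty,T_N}\le C(\Lambda/\mu_N)^C$, and
$\|\varphi-\bar\varphi\|_{\infty,t}$ obeys the bound in (iii).
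\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a last scale.} Fix a realisation of the noise and a large integer
$M>J\vee N$. Within this proof we redefine
\[
 K_M=K_{\ge M}\;,\quad F_{M+1}=F_\infty\;,\quad P_M=P_{M+1}=\mathrm{Id}\;,\quad
 \Phi_{M+1}=\Phi-\mathsf m\;,
\]
where $\mathsf m=K_{\ge M}*(\delta_0\otimes(u_0,0))$, and we subtract $\mathsf m$
from $\psi_M$. We define $R_{M+1}$ by the second identity in~\eqref{eq:R}. Then
\eqref{eq:up}--\eqref{eq:K} hold for $j\le M$, and $\Phi_{M+1}$ is continuous on
$[0,T^\eps)\times\T^3$.

The bare kernels have bounded coefficients, and vanish unless $|\sigma|\le0$.
By~\eqref{eq:prod} and the loss of $\kappa$ per vertex in $g(\tau)$, the
bound~\eqref{eq:ML} holds at levels $M$ and $M+1$ with a constant that tends to $0$
as $M\to\infty$. The proof of~\eqref{eq:D} gives
$|K_M*\cD_M-\mathsf m|_{M,q}=o(\mu_M^{\theta+2/q})$. Moreover,
$R_{M+1}=F_\infty[\Phi]-F_\infty[\Phi-\mathsf m]$ is supported in $[0,\mu_M^2]$, where
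$u$ and $\mathsf m$ are $O(t^{\eta/2})$ and $v$ is bounded. Its components therefore
have norms $O(\mu_M^{2+D\eta})$ for $a=0$ and $O(\mu_M^{2+w_a\eta})$ for $a\ge1$. As
$\eta>\theta-s$, we get $\|R^a_{M+1}\|_{1,t}=o(\mu_M^{\alpha_a})$. These limits are
taken at fixed $\eps$ and are uniform in $t$.

\emph{Step 2: continuity argument.} Suppose that $\sn_N(t)\le1$ and
\begin{equation}\label{eq:boot}
 |\Phi_j|_{j,\infty}\le2\;,\qquad|R_j|^*_{j,1}\le\mu_j^{2+\theta}
 \qquad(N\le j\le M+1)\;.
\end{equation}
For large $M$, this is true when $t$ is small. By~\eqref{eq:K} and~\eqref{eq:D} we
have $|\psi_j|_{j,q}\lesssim\Lambda\mu_j^{\theta+2/q}$. Since all gains are at least
$\kappa$, relations~\eqref{eq:up}, \eqref{eq:ML} and~\eqref{eq:mono} give
\begin{equation}\label{eq:incr}
 |\Phi_{j+1}-\Phi_j|_{j,\infty}\lesssim\Lambda\mu_j^\kappa\;,\qquad
 |\Phi_j|_{j,\infty}\le1+C\Lambda\mu_j^\kappa\;.
\end{equation}
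Next expand the difference in~\eqref{eq:down} by multilinearity. Every term has a leg
carrying $\psi_j$, which we measure with $q=1$. Its root is a monomial, so its gain is
at least $g_a$. Also $|H_j[\Phi_j]|^*_{j,\infty}\lesssim\Lambda^C\mu_j^4$, and
$4\ge2+\theta+g_a$. Therefore
$\|S_j(R_j-R_{j+1})^a\|_{1,t}\lesssim\Lambda^C\mu_j^{\alpha_a}$. By~\eqref{eq:alpha}
and~\eqref{eq:mono} we can sum over the finer scales, and obtain
\begin{equation}\label{eq:Rb}
 \|S_jR_j^a\|_{1,t}\lesssim\Lambda^C\mu_j^{\alpha_a}\;,\qquad
 |R_j|^*_{j,1}\lesssim\Lambda^C\mu_j^{2+\theta+\kappa}\;.
\end{equation}
For $N\ge N_0(\Lambda)$, the bounds~\eqref{eq:incr} and~\eqref{eq:Rb} strictly
improve~\eqref{eq:boot}. The finitely many quantities in~\eqref{eq:boot} are
continuous in $t$, so these bounds hold for all $t<T_N$. In particular
$\Phi-\mathsf m$ is bounded on $[0,T_N)$, whence $T_N<T^\eps$. The Lipschitz bound in
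(i) follows from~\eqref{eq:R} and
\begin{equation}\label{eq:volt}
 \|\partial_tP_N\Phi_N\|_{\infty,t}
 =\|(\partial_tP_N^2K_{<N})*S_N\bff\|_{\infty,t}\le C(N)\|S_N\bff\|_{1,t}\;.
\end{equation}
For (ii) take $M>j$ and write
\begin{equation}\label{eq:Sphi}
 S_j\Phi=S_j\Phi_j+K_{\ge j}*S_jF_j[\Phi_j]+K_{\ge j}*S_j(\cD_j+R_j)\;.
\end{equation}
We bound the first term by~\eqref{eq:incr} and the second by~\eqref{eq:ML}. For the
third we use $\|K_{\ge j}*f\|_{\infty,t}\lesssim\|f\|_{1,t}$, together
with~\eqref{eq:D} and~\eqref{eq:Rb}.

\emph{Step 3: differences.} Use the same $M$ for both solutions. Let $Y$ be the
largest of the numbers $|\Phi_j-\bar\Phi_j|_{j,\infty}$ and
$\mu_j^{-2-\theta}|R_j-\bar R_j|^*_{j,1}$ for $N\le j\le M+1$. Subtract the two
versions of~\eqref{eq:up} and~\eqref{eq:down}, changing one factor at a time. Every
term coming from the difference in~\eqref{eq:down} still contains one of $\psi_j$,
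$\bar\psi_j$ or $\psi_j-\bar\psi_j$. So the estimates of Step 2 give
\[
 Y\le|\Phi_N-\bar\Phi_N|_{N,\infty}
 +C\Lambda^C\mu_N^\kappa\bigl(Y+\|\bZ-\bar\bZ\|\bigr)+o(1)\qquad(M\to\infty)\;.
\]
We absorb $Y$ and let $M\to\infty$. By~\eqref{eq:volt} for the difference,
$y(t)=|\Phi_N-\bar\Phi_N|_{N,\infty}$ then satisfies
$y(t)\le C(N,\Lambda)\int_0^t(y+\|\bZ-\bar\bZ\|)$. Gronwall's lemma bounds $y$, and
hence $Y$. The differences of~\eqref{eq:incr} and~\eqref{eq:Sphi} now give (iii), the
scales $j<N$ being covered by~\eqref{eq:mono}.

\emph{Step 4: the case $D=3$.} Here $E_j=0$. Let $f'$ be the component $\bff^0$
without the noise and the initial condition, so that
$\varphi^\eps=K^{00}_{<N}*f'+\sum_{j=N}^MK^{00}_j*f'$. In the $j$th term we
use~\eqref{eq:R} at level $j$. This bounds it uniformly by
$C\Lambda^C(\mu_j^{g_0-s}+\mu_j^{\alpha_0})$, which is summable because
$g_0-s=3\theta-33\kappa>0$. The first term is at most $C\|S_Nf'\|_{1,t}$. Differences
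are treated with Step 3, and (iv) follows.
\end{proof}

\section{Renormalisation of the equation}\label{sec:ren}

\subsection{Gain between scales}

A \emph{$j$-box} for $\tau$ is a product of balls of radius $\mu_j$, one for each
vertex, centred at times at most $T+1$. A \emph{$j$-test function} of order $r$ is a
smooth $f$ supported in a $j$-box, with $|\partial^kf|\le\mu_j^{-|k|_{\mathfrak s}}$
for all derivatives of order at most $r$. For a kernel $W$, let
\[
 \|W\|_j=\mu_j^{-5-2d(\tau)}\sup_f\|W(f)\|_{L^2(\Omega)}\;,
\]
the supremum being over these functions. We do not display $r$. It is increased
finitely many times below, in a way that does not depend on $T$. The order $p$ of the
smoothing operators is chosen afterwards.

Two standard facts will be used. First, all $L^k(\Omega)$-norms with $k<\infty$ are
equivalent on a Wiener chaos of bounded order~\cite[Thm.~5.10]{Ja}. Second, after
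rescaling and expanding in a Fourier series on a slightly larger box, a test function
of sufficiently high order can be written as
\begin{equation}\label{eq:four}
 f=\sum_m\hat f_m\,f_m\;,\qquad|\hat f_m|\le a_m\;,\qquad\sum_ma_m\lesssim1\;.
\end{equation}
Here $a_m$ and $f_m$ depend only on the box, and each $f_m$ is a tensor product of
$j$-test functions of order $r$ in the individual variables.

\begin{lemma}\label{lem:gain}
Let $j_0\le j\le i\le J$, and drop the index $\tau$. Then
\begin{enumerate}
\item[(a)] $\|I_i\|_j+|\lambda_i|\lesssim\|I_i\|_i$;
\item[(b)] $\|I_i-\E I_i\|_j\lesssim(\mu_i/\mu_j)^{5/2}\|I_i\|_i$;
\item[(c)] $\|\E I_i-\lambda_i\bd\|_j\lesssim(\mu_i/\mu_j)^2\|I_i\|_i$, with order
$r+2$ on the left and $r$ on the right;
\item[(d)] $|(\E I_i-\lambda_i\bd)(f)|\lesssim\mu_i^2\|I_i\|_i$ whenever $f$ depends
only on $t_\circ$, vanishes for $t_\circ>T$, and satisfies
$|\partial_t^kf|\le\mu_i^{-2k}$ for $k\le r$.
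\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\mu_j/\mu_i$ and $d=d(\tau)$. Cut a $j$-test function $f$ into pieces with a
smooth partition of unity at scale $\mu_i$. Each piece contributes at most
$C\mu_i^{5+2d}\|I_i\|_i$. Up to boundedly many choices, a piece meeting the support of
$I_i$ is determined by the position of any one vertex and the times of the $d$ other
clusters. So there are $O(\ell^{5+2d})$ relevant pieces, which gives the first bound in
(a). For the second one, test $\E I_i$ with a bump function of $z_\circ$ at scale
$\mu_i$, supported away from time $0$.

Since $i\le J$, the contributions of two pieces are independent unless a vertex of one
lies within distance $C\mu_i$ of a vertex of the other. For a given piece, this happens
for $O(\ell^{2d})$ others. The variance of $I_i(f)$ is therefore at most
$C\ell^{5+4d}(\mu_i^{5+2d}\|I_i\|_i)^2$, which is (b).

To prove (c), take a smooth function $\Theta$ of the times of the roots of the
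clusters, varying on the scale $\mu_i^2$. We choose it to vanish if one of these times,
or one of their mutual distances, is below $C\mu_i^2$. It equals $1$ if all of them
exceed $2C\mu_i^2$. Only $O(\ell^{3+2d})$ pieces meet the support of $1-\Theta$, so
$(1-\Theta)f$ satisfies the required bound.

For $\Theta f$, expand $f=f_0+f_1+f_2$ in the variables $x_\nu-x_\circ$, with $f_0$
constant and $f_1$ linear in them. Near the support of $I_i$, the function $f_2$ and
its derivatives at scale $\mu_i$ are $O(\ell^{-2})$. So $\Theta f_2$ is bounded as in
(a), with the factor $\ell^{-2}$. The term $\Theta f_1$ gives zero, by invariance under
spatial translations and reflection. It remains to treat $\Theta f_0$, which depends
only on the times and on $x_\circ$.

If $d=0$, we can replace $f_0$ by $f(z_\circ,\dots,z_\circ)$, again with an error
$O(\ell^{-2})$. What remains vanishes by the definition of $\lambda_i$.

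If $d\ge1$, consider a diagram of $\E I_i$ and a delay edge $e$. On the support of
$\Theta$, all covariances between different clusters vanish. Hence the kernel of $e$ is
the only factor that changes when all vertices above $e$ are translated together in
space. Its time argument exceeds $\mu_i^2$, so by (K1) the integral over these
translations is zero. This proves (c).

In (d) we have $f=f_0=f(t_\circ)$, so $\Theta f$ gives exactly zero. The function
$(1-\Theta)f$ splits into $O(\mu_i^{-3-2d})$ relevant pieces, and the claim follows.
\end{proof}

\subsection{Convergence of the effective forces}

Below, \emph{Cauchy} refers to $\eps,\bar\eps\to0$, where the two mollifiers are
allowed to differ.

\begin{prop}[Bounds on the kernels]\label{prop:ker}
For $\tau\in\cT$ and $j\ge j_0$,
\[
 \|F_j^\tau\|_j\lesssim j^C\mu_j^{|\tau|}\;,\qquad
 \|I_j^\tau\|_j\lesssim j^C\mu_j^{|\tau|}\ \ (j\le J)\;,\qquad
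 |c_\tau|\lesssim J^C\mu_J^{|\tau|}\;.
\]
For fixed $j$, the kernels $F^\tau_j$ and $I_j^\tau$ are Cauchy for $\|\cdot\|_j$.
\end{prop}

\begin{proof}
For a monomial this is clear. For the noise it follows from the isometry of white
noise, since convolution with $\varrho_\eps$ is an approximate identity in $L^2$. Now
let $\tau$ have an edge, and assume the result for all smaller trees and all $T$.

Let $j>J$, and consider a term of~\eqref{eq:prod} with $\mathcal E\neq\emptyset$ on a
$j$-box. The root contributes a volume $\mu_j^5$. Every edge of $\mathcal E$ contributes
a total variation $O(\mu_j^2)$, and if the term is nonzero then all delay edges belong
to $\mathcal E$. Moreover $\|\xi^\eps(z)\|_{L^k}\lesssim\mu_j^{-5/2}$, and
$|c_\sigma|\lesssim j^C\mu_j^{|\sigma|}$ because $c_\sigma=0$ unless $|\sigma|\le0$.
Hence
\begin{equation}\label{eq:fine}
 \|F^\tau_j-c_\tau\bd^\tau\|_j\lesssim j^C\mu_j^{|\tau|}\qquad(j>J)\;.
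\end{equation}

Next take a term of~\eqref{eq:rec} with $\sigma\ne\tau$. By (K2), multiplying a
$j$-test function by $K_j(e)$ costs a factor $\mu_j^{-3}$. We then factorise it
by~\eqref{eq:four} and apply H\"older's inequality. Each edge of $\partial\sigma$
yields $\mu_j^{-3}\mu_j^5=\mu_j^2$. This factor is accounted for in $|\tau|$ for a heat
edge, and in $2d(\tau)$ for a delay edge. Together with~\eqref{eq:fine} for $j=J+1$,
this proves the bound on $I_j^\tau$. By multilinearity, $I_j^\tau$ is Cauchy for fixed
$j$. The bound on $c_\tau$ follows from Lemma~\ref{lem:gain}(a), and settles the case
$j>J$.

Let now $j\le J$. If $|\tau|>0$, then $F_j^\tau=\sum_{i=j}^JI_i^\tau$ and we use
Lemma~\ref{lem:gain}(a). If $|\tau|\le0$, then~\eqref{eq:def} gives
\[
 F_j^\tau=-\sum_{i=j_0}^{j-1}\lambda^\tau_i\bd^\tau
 +\sum_{i=j}^J(I^\tau_i-\E I^\tau_i)
 +1_{\{|\tau|>-2\}}\sum_{i=j}^J(\E I^\tau_i-\lambda^\tau_i\bd^\tau)\;.
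\]
By Lemma~\ref{lem:gain}, the terms of these three sums are at most
$i^C\mu_i^{|\tau|}$ times $1$, $(\mu_i/\mu_j)^{5/2}$ and $(\mu_i/\mu_j)^2$
respectively, up to constants. Since $|\tau|\ge-2$, each sum that occurs is
$O(j^C\mu_j^{|\tau|})$. In all cases the individual terms are Cauchy and the tails are
small uniformly in $\eps$. Hence $F^\tau_j$ is Cauchy.
\end{proof}

The passage to pathwise bounds is provided by the next lemma, proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:path}
Let $W$ be $F_j^\tau$ or $F_j^\tau-\bar F_j^\tau$, and let $p$ be large. There is a
random variable $X_j(W)$, with
$\|X_j(W)\|_{L^k(\Omega)}\le C(k)\mu_j^{-\kappa/2}\|W\|_j$ for all $k<\infty$, such that
for $q\in\{1,\infty\}$ and $t\le T$,
\[
 \|S_jW[\phi_1,\dots,\phi_m]\|_{q,t}\le X_j(W)\,\|P_j\phi_l\|_{q,t}
 \prod_{l'\ne l}\|P_j\phi_{l'}\|_{\infty,t}\;.
\]
Here each $\phi_l$ stands for the component selected by its leg.
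\end{lemma}

We now choose $h$. For Theorem~\ref{thm:gen} we take
\begin{equation}\label{eq:h1}
 h=-\sum_{i=j_0}^JS_i\bar e_i\;.
\end{equation}
For Theorem~\ref{thm:quartic}, where all weights are $1$, let $\tau_4$ be the monomial
$u^4$ with a noise attached to each slot. We take
\begin{equation}\label{eq:h2}
 h=(b_\eps\delta_0,0,\dots,0)\;,\qquad
 b_\eps=-\sum_{i=j_0}^J\int_0^\infty\bar e_i^{\tau_4}(t)\,dt\;,
\end{equation}
with $b_\eps=0$ if $F$ has no term $u^4$.

\begin{prop}[Convergence of $\bZ^\eps$]\label{prop:Z}
With either choice, $\bZ^\eps$ is bounded and Cauchy in $L^k(\Omega)$ for every
$k<\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:path},
\[
 \|\bZ\|\le\sum_j\mu_j^\kappa\Bigl(\|S_jE_j\|_{1,T}
 +\sum_\tau\mu_j^{-|\tau|}X_j(F_j^\tau)\Bigr)\;,
\]
and likewise for differences. By Proposition~\ref{prop:ker} and dominated convergence,
it suffices to show that $\|S_jE_j\|_{1,T}\lesssim j^C$, and that $S_jE_j$ is Cauchy in
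$L^1([0,T])$ for fixed $j$.

For an exceptional tree we have $\mu_i^2\|I_i\|_i\lesssim i^C$. So
Lemma~\ref{lem:gain}(d) and duality give $\|S_i\bar e_i\|_{1,T}\lesssim i^C$. With the
choice~\eqref{eq:h1},
\[
 S_jE_j=-\sum_{i<j}S_jS_i\bar e_i+\sum_{i\ge j}S_j(P_i-1)S_i\bar e_i\;.
\]
The operator $S_j(P_i-1)$ has norm $O((\mu_i/\mu_j)^2)$ on $L^1([0,T])$. This proves the
bound. Since each $I_i^\tau$ is Cauchy, it also proves convergence.

Consider now~\eqref{eq:h2}. The function $\bar e_i^{\tau_4}$ is supported in
$[0,C\mu_i^2]$, and its integral is $O(i^C)$ by Lemma~\ref{lem:gain}(d). If $f$ varies on
the scale $\mu_j^2\ge\mu_i^2$, then on this interval $f-f(0)$ and its derivatives at
scale $\mu_i^2$ are $O((\mu_i/\mu_j)^2)$. Hence
\[
 \Bigl\|S_j\Bigl(\bar e_i^{\tau_4}-\delta_0\int\bar e_i^{\tau_4}\Bigr)\Bigr\|_{1,T}
 \lesssim i^C(\mu_i/\mu_j)^2\;,
\]
and we conclude as before for the contribution of $\tau_4$.

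By~\eqref{eq:hom}, any other exceptional tree $\tau$ has a quartic root with at least one
slot of type $a\ge1$. Its slots of type $0$ carry a noise, and its other slots carry a
monomial $u$ with a noise attached. It has no proper exceptional subtree. So for $j\le J$
the sum $\sum_{i\ge j}e_i^\tau$ is the expectation of the right-hand side
of~\eqref{eq:prod}.

Put $Z_j=K^{00}_{\ge j}*(\one\xi^\eps)$, and let $Y_j,Y_j'$ denote fields of the form
$K^{ab}_{\ge j}*Z_j$ with $a,b\ge1$. The only counterterm occurring in~\eqref{eq:prod} is
the one that removes $C_1(\eps)$ from $Z_j^2$ (see Section~\ref{ssec:comp}). By Wick's
theorem, $\sum_{i\ge j}\bar e_i^\tau$ is a linear combination of products of two of the
functions
\[
 \E Z_j^2-C_1(\eps)\;,\qquad\E Z_jY_j\;,\qquad\E Y_jY_j'\;,
\]
with at most one factor of the first kind. The kernel of $Z_j$ with respect to $\xi$ is
$O((\|z\|+\eps)^{-3})$ and is supported in $\{\|z\|\lesssim\mu_j\}$. It agrees with the
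kernel defining $C_1(\eps)$ for $\|z\|\le c(\mu_j\wedge t^{1/2})-C\eps$. So the first
function is $O(\mu_j^{-1}+t^{-1/2})$. The covariance of $Z_j$ is $O(|t-t'|^{-1/2})$ and
vanishes for $|t-t'|\ge C\mu_j^2$, so by (K2) the other two functions are $O(\mu_j)$. All
products are thus $O(1+t^{-1/2})$. They converge for each $t>0$ as $\eps\to0$, and hence
in $L^1([0,T])$.
\end{proof}

\subsection{Computation of the renormalised equations}\label{ssec:comp}

A tree with $c_\tau\ne0$ contributes a monomial of degree $\wt(\tau)$. It has at least
one edge, no delay edge and $|\tau|\le0$, so it contains a noise. If its root is its only
monomial, then $\wt(\tau)$ is smaller than the degree of the root.
Otherwise~\eqref{eq:hom} gives $\wt(\tau)\le2D-5\le D-1$ for type $0$, and
$\wt(\tau)\le w_a-1$ for type $a\ge1$. These are the degree bounds of
Theorem~\ref{thm:gen}.

Suppose that $\tau$ has type $a\ge1$ with $w_a=1$. It is not exceptional, so $h^a=0$. If
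it has an edge and $d(\tau)=0$, then a single heat edge leaves its root. By induction on
the size of $\tau$, this edge carries no Dirac mass in any diagram of $I_j^\tau$. Its
kernel therefore has integral zero, and $\lambda_j^\tau=c_\tau=0$. So the equation for
$v_a$ is not modified.

Finally, let $\bar\cH=K^{00}_{\ge j_0}$. Suppose that $|\tau|\le0$ and $d(\tau)=0$, and
that $\tau$ has no exceptional subtree. Then~\eqref{eq:def} says that the expectation
of~\eqref{eq:prod} for $j=j_0$, integrated over all positions except $z_\circ$, vanishes
at large times. By induction, $c_\tau=0$ if the number of noises is odd. For a monomial
carrying two noises, $c_\tau$ is $-C_1(\eps)$ times its coefficient. For $F$, these terms
add up to $-\frac12C_1(\eps)\partial_u^2F$.

If $F$ is cubic, the only other candidates have two monomials and four noises. Pairings
of two noises attached to the same monomial are cancelled by the previous counterterm.
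What remains has a root $u^3$ with two noises, which can be placed in three ways. These
are paired in two ways with two noises on the second monomial. The resulting terms add up
to $-\frac32\gamma_1C_2(\eps)\partial_u^2F$, which proves~\eqref{eq:cubic}.

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:quartic} and~\ref{thm:gen}]
The form of the counterterms was established in Section~\ref{ssec:comp}. By
Proposition~\ref{prop:Z}, every sequence $\eps\to0$ has a subsequence $\eps_k$ along which
$\bZ^{\eps_k}$ is almost surely Cauchy, for every integer $T$. Fix such a realisation and
$T$, and let $\Lambda=1+\sup_k\|\bZ^{\eps_k}\|$.

Suppose that $\tn{\Phi^{\eps_k}}_t\le L$ for some $t<T$ and infinitely many $k$.
By~\eqref{eq:nN} there is an $N\ge N_0(\Lambda)$, depending only on $L$ and $\Lambda$,
such that $\sn_N(t)\le\frac14$ for these $k$. By Proposition~\ref{prop:det}(iii), we then
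have $\sn_N\le\frac12$ on $[0,t\wedge T_N]$ for \emph{all} large $k$. By part (i),
$T_N\ge t':=(t+c)\wedge T$ for all large $k$, where $c=c(L,\Lambda)>0$. By parts (ii) and
(iii), $\Phi^{\eps_k}$ converges for $\tn\cdot_{t'}$.

Now let $T_*=\sup\{t\colon\liminf_k\tn{\Phi^{\eps_k}}_t<\infty\}$. The preceding argument
with $t=0$ shows that $T_*>0$. It also shows that $\Phi^{\eps_k}$ converges to a limit
$\Phi$ for $\tn\cdot_t$ whenever $t<T_*$. If $T_*$ were finite and $\tn\Phi_t$ bounded for
$t<T_*$, then applying it with $t$ close to $T_*$ would give a contradiction.

Two such sequences, possibly with different mollifiers, can be interlaced into one which
is still almost surely Cauchy. So $(\Phi,T_*)$ depends neither on the sequence nor on
$\varrho$. Convergence in probability follows from the subsequence criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
Let $\Lambda=1+\|\bZ^\eps\|$, $N=\lceil N_0(\Lambda)\rceil$, $\mu=\mu_N$ and
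$L=\mu^{-s}$. We enlarge the constant in $N_0$ so that $\mu$ is small and every factor
$C\Lambda^C$ below is at most $\mu^{-\kappa/2}$. We will show that $T_N=T$. Let $t\le T_N$
and write $\Phi_N=(U,V)$.

Call a tree \emph{principal} if it has neither noises nor heat edges, and split
\[
 F_N[\Phi_N]=(\one\xi^\eps,0)+F_{\rm pr}+F_{\rm np}
\]
accordingly. A tree in $F_{\rm np}$ contains a vertex of type $0$ other than its root.
Since $s$ is close to $\frac23$, this vertex has gain at least $\frac17$. For small
$\kappa$, the bounds~\eqref{eq:ML}, \eqref{eq:D} and~\eqref{eq:Rb}, together with the
boundedness of $v_0$, give
\begin{equation}\label{eq:np}
 \|S_NF^0_{\rm np}\|_{\infty,t}\le L^3\mu^{1/8},\quad
 \|S_NF^a_{\rm np}\|_{\infty,t}\le L^{w_a}\mu^{1/8},\quad
 \|S_N(\cD_N+R_N)\|_{1,t}\le L\mu^{\theta/2}
\end{equation}
for $a\ge1$. Introduce the nondecreasing functions
\[
 m(t)=1+\max_a\|\Phi^a_N\|_{\infty,t}^{1/w_a}\;,\qquad
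 B(t)=L\mu^{\theta/2}+\Bigl(\int_0^tm^6\Bigr)^{1/6}\;,\qquad\bar m=m+B\;.
\]
Since $\sn_N\le1$ and $s_a<\frac23w_a$, we have $\bar m\lesssim\mu^{-2/3}$.

The kernel of a principal tree is a constant times the product of its edge kernels
$K_{\ge N}$. By induction and (K2), a principal tree of type $a\ge1$ contributes
$O(m^{w_a})$. After convolution with $K_{<N}$ or $K_{\ge N}$, this becomes
$O(\int_0^tm^{w_a})=O(B^{w_a})$. Using also~\eqref{eq:np}, we obtain on $[0,t]$
\begin{equation}\label{eq:V}
 |V^a|\lesssim B^{w_a}\;,\qquad|F^0_{\rm pr}-\gamma_1U^3|\lesssim Bm^2\;.
\end{equation}
For the second bound, note that every monomial of $F$ other than $u^3$ has degree at most
$2$ or a slot of type $a\ge1$.

Let $W=K^{00}_{<N}*(F^0_{\rm pr}+F^0_{\rm np})$. Summing~\eqref{eq:K} and~\eqref{eq:ML}
for the noise over $j<N$ gives
$|K^{00}_{<N}*(\one\xi^\eps)|\lesssim\Lambda\mu^{-1/2-\kappa}$. With~\eqref{eq:np}, this
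shows that $|U-W|\lesssim B$. Hence, by (K3), \eqref{eq:np} and~\eqref{eq:V},
\[
 (\partial_t-\Delta)W=\gamma_1\,\chi^{00}_N*W^3+O(B\bar m^2)\;.
\]
In particular $|W|\lesssim\bar m$ and $|(\partial_t-\Delta)W|\lesssim\bar m^3$. Apply
Duhamel's formula over a time $\lambda^2$, where $\lambda=\mu^{5/6}$. It shows that the
oscillation of $W$ on the support of $\chi_N(z-\cdot)$ is at most
\[
 C\bar m\bigl(\mu/\lambda+\lambda^2\bar m^2\bigr)\lesssim\mu^{1/6}\bar m\;.
\]
Since $\chi_N^{00}$ has integral $1$, we conclude that on $[0,t]$
\[
 (\partial_t-\Delta)W=\gamma_1W^3+O\bigl(B\bar m^2+\mu^{1/6}\bar m^3\bigr)\;,
\]
with $B$ and $\bar m$ evaluated at $t$. The function $W$ is smooth and vanishes at time
$0$. Evaluating the equation where $|W|$ is maximal on $[0,t]\times\T^3$, and using
$\gamma_1<0$, we get $\|W\|_{\infty,t}^3\lesssim B\bar m^2+\mu^{1/6}\bar m^3$.

By~\eqref{eq:V} we also have $\bar m\lesssim\|W\|_{\infty,t}+B$. For small $\mu$ it follows
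that $m\lesssim B$, that is,
\[
 m(t)^6\lesssim(L\mu^{\theta/2})^6+\int_0^tm^6\;.
\]
Gronwall's lemma yields $m\lesssim L\mu^{\theta/2}$, and so
$\|\Phi^a_N\|_{\infty,t}\lesssim\mu^{\kappa-s_a}$. Proposition~\ref{prop:det}(ii)
and~\eqref{eq:nN} now give $\sn_N(T_N)\le C\mu^{\kappa/2}<1$. Therefore $T_N=T<T^\eps$.

Since $\mu^{-1}\lesssim\Lambda^C$, parts (ii) and (iv) of Proposition~\ref{prop:det} show
that
\[
 \tn{\Phi^\eps}_T+\|\varphi^\eps\|_{\infty,T}\lesssim(1+\|\bZ^\eps\|)^C\;.
\]
As $T$ is arbitrary, $T^\eps=T_*=\infty$. The moment bounds follow from
Proposition~\ref{prop:Z}. Parts (iii) and (iv) give convergence in probability, and hence
convergence in every $L^k(\Omega)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:path}}\label{app}

Let $d=d(\tau)$. Take a smooth partition of unity subordinate to a grid of $j$-boxes, and
keep only the boxes that meet the support of $W$. Let $X$ be $\mu_j^{-5-2d}$ times the
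supremum of $|W(f)|$ over these boxes and over the $j$-test functions $f$ of sufficiently
high order supported in them. By~\eqref{eq:four} and the equivalence of moments, the same
quantity for a single box has $L^k(\Omega)$-norm at most $C(k)\|W\|_j$. There are
$O(\mu_j^{-5-2d})$ boxes. Hence $\|X\|_{L^k}\le C(k)\mu_j^{-(5+2d)/k}\|W\|_j$, and we may
assume that $k$ is large.

Let $\nu_l$ be the vertex carrying the $l$th leg. Since $\phi_l=S_jP_j\phi_l$,
\[
 S_jW[\phi_1,\dots,\phi_m](z)=\int\widetilde W(z;y)\prod_lP_j\phi_l(y_l)\,dy\;,
\]
where $\widetilde W(z;y)$ is $W$ tested against
$S_j(z-z_\circ)\prod_lS_j(z_{\nu_l}-y_l)$. It vanishes if some $y_l$ lies in the future of
$z$. For large $p$, the kernel of $S_j$ and as many of its derivatives at scale $\mu_j$ as
we need are bounded by a multiple of
$\mathsf e(z)=\mu_j^{-5}\exp(-c|t|/\mu_j^2-c|x|/\mu_j)$. Denoting by $z^Q_\nu$ the centres
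of a box $Q$, we thus have
\[
 |\widetilde W(z;y)|\lesssim X\sum_Q\mu_j^{5+2d}\,\mathsf e(z-z^Q_\circ)
 \prod_l\mathsf e(z^Q_{\nu_l}-y_l)\;.
\]
Integrate over all $y_{l'}$ with $l'\ne l$ and over the spatial part of $y_l$, and sum over
the spatial positions of $Q$. The result is bounded, uniformly in $x$, by
\[
 CX\sum\mu_j^{2+2d}\,\mathsf e_0(t-t^Q_\circ)\,\mathsf e_0(t^Q_{\nu_l}-t_{y_l})\;,\qquad
 \mathsf e_0(t)=\mu_j^{-2}e^{-c|t|/\mu_j^2}\;,
\]
where the sum runs over the time positions of $Q$. Once the time of any one vertex is
fixed, there are $O(\mu_j^{-2d})$ of these. So the integral of this expression in $t$, or
in $t_{y_l}$, is at most $CX$. This gives the claim for $q=1$ and for $q=\infty$, with
$X_j(W)=CX$.\qed

\end{document}
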